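\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ah}{\hat a}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Beta}{\mathrm{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Hitting distributions of $\alpha$-stable processes for unions of
intervals via exit chains and isomonodromy}
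\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find the law of the position at which a strictly stable process with
two-sided jumps first enters an arbitrary finite union of intervals. The
density is expressed through a Fuchsian system, whose coefficients are fixed by
an explicit initial value problem for the Schlesinger equations. For two
intervals we obtain a series with explicit terms, and so answer a question of
Profeta and Simon on the condenser problem. We also prove that the density is
expressible by quadratures only when there is one interval or $\alpha=1$, and
that its factorised structure persists for every closed set with bounded
complement.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a real strictly $\alpha$-stable process, that is, a
L\'evy process such that $(cX_{tc^{-\alpha}})_{t\ge0}$ has the law of $X$ for
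every $c>0$. Write $\PP_x$ for its law when issued from $x$, and
$\rho=\PP_0(X_1>0)$. We fix the time scale so that the characteristic exponent
is
\[
 \Psi(\theta)=|\theta|^\alpha\exp\bigl(-\iu\pi\alpha(\rho-\tfrac12)\sgn\theta\bigr),
 \qquad\theta\in\RR,
\]
and we put
\[
 a=\alpha\rho,\qquad \ah=\alpha(1-\rho),\qquad
 s=\frac{\sin\pi a}{\pi},\qquad \hat s=\frac{\sin\pi\ah}{\pi}.
\]
The L\'evy density is then $\Gamma(1+\alpha)\sigma(u)|u|^{-1-\alpha}$, where
$\sigma(u)=s$ for $u>0$ and $\sigma(u)=\hat s$ for $u<0$. Our standing
assumption is that $a,\ah\in(0,1)$. This says exactly that $X$ has jumps of both
signs; when $\alpha=1$ it allows the Cauchy process with any drift.

For a closed set $K\subset\RR$, let $D=\RR\setminus K$ and
$T=\inf\{t\ge0:X_t\in K\}$. The law of $X_T$ is well understood when $K$ or $D$
is an interval. The symmetric case is treated by Blumenthal, Getoor and Ray
\cite{BGR}, and the exit from an interval in general by Rogozin \cite{Rog}. The
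entrance into an interval was found by Port \cite{Port} for one-sided jumps, and
by Kyprianou, Pardo and Watson \cite[Theorem 1.1]{KPW} for two-sided jumps.
Profeta and Simon \cite{PS} gave a unified proof, which includes the Cauchy
process with drift, and computed the Green functions. More recently, Iba
\cite{Iba} has considered finite sets, and Iba and Rivero \cite{IR} have computed
equilibrium measures of finite sets and of a single interval.

Much less is known for several intervals. In \cite[Remark 6(a)]{PS} it is posed
as an open problem to find an explicit formula for the probability of hitting a
subinterval of $(-1,1)$ before leaving $(-1,1)$. Asymptotic expansions for
several small targets appear in \cite{GL}. Apart from the Cauchy case, which is
a problem about planar harmonic measure, we know of no exact solution.

In this paper we treat every finite union of intervals. The one-interval
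formulas cited above are our only input on stable processes beyond general
theory. The positions at which $X$ leaves successive components of $D$ form a
Markov chain, and its kernel turns out to be integrable in the sense of Its,
Izergin, Korepin and Slavnov \cite{IIKS}. The passage from such kernels to
isomonodromic equations is a method we borrow from mathematical physics and
random matrix theory; see \cite{JMMS,TW,BD}.

\medskip\noindent
Unless stated otherwise, $K\ne\RR$ is a non-empty finite union of closed
intervals or half-lines, none of which is a single point. Endpoints are regular
for the interior of $K$, so open intervals give the same $T$ almost surely. The
\emph{gaps} of $K$ are the components of $D$, except that when $K$ is bounded the
two unbounded components count as one gap. A union of $n$ disjoint bounded
intervals thus has $n$ gaps. We write
\[
 \PP_x(X_T\in\dd y,\ T<\infty)=h_K(x,y)\,\dd y,\qquad x\in D,\ y\in K.
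\]

We start with bounded $D$. Let the gaps be $J_k=(l_k,r_k)$, where
$l_1<r_1<\dots<l_n<r_n$. Denote by $\ee_k$ the standard basis of $\CC^n$, by
$\one$ the sum of the $\ee_k$, and by $E_{kj}$ the matrix units. Define
\[
 B_k=\frac{\Gamma(1+a)\Gamma(1+\ah)}{\Gamma(1+\alpha)}(r_k-l_k)^\alpha
 \sum_{j\ne k}\sgn(l_k-l_j)\frac{\sigma(l_k-l_j)}{|l_k-l_j|^{\alpha}}\,E_{kj}.
\]
For $\eps\in(0,1]$, shrink $J_k$ to $(l_k,\,l_k+\eps(r_k-l_k))$, so that each of
the $2n$ endpoints $b$ becomes a function of $\eps$, with derivative $\dot b$. We
attach an $n\times n$ matrix $A_b(\eps)$ to each endpoint, and consider the
Schlesinger equations
\begin{equation}\label{schl}
 \frac{\dd A_b}{\dd\eps}=\sum_{b'\ne b}\frac{\dot b-\dot b'}{b-b'}\,[A_{b'},A_b],
 \qquad 0<\eps\le1,
\end{equation}
with the following condition as $\eps\downarrow0$:
\begin{equation}\label{init}
 A_{l_k}=\ah E_{kk}-\eps^\alpha B_k+o(\eps^\alpha),\qquad
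 A_{r_k}=aE_{kk}+\eps^\alpha B_k+o(\eps^\alpha).
\end{equation}

\begin{thm}\label{t:main}
Let $D$ be bounded. The problem \eqref{schl}--\eqref{init} has exactly one
solution. With $A_b=A_b(1)$, there is exactly one matrix function $Y$ on the
upper half-plane such that
\begin{equation}\label{fuchs}
 Y'(z)=\sum_b\frac{A_b}{z-b}\,Y(z),\qquad
 \lim_{z\to\infty}z^{-\alpha}Y(z)=e^{-\iu\pi a}I .
\end{equation}
Extend $Y$ continuously to $\RR\setminus\partial D$. Then, for $x\in J_k$ and $y$
in the interior of $K$,
\begin{equation}\label{main}
 h_K(x,y)=\frac{\Imag\bigl[\one^{\top}Y(y)^{-1}Y(x)\,\ee_k\bigr]}{\pi(y-x)} .
\end{equation}
Moreover,
$\EE_x\int_0^T\one_{J_j}(X_t)\,\dd t=Y_{jk}(x)/\Gamma(1+\alpha)$ for every $j$.
\end{thm}

\noindent
When $n=1$ we have $Y(z)=(z-l_1)^{\ah}(r_1-z)^a$, and \eqref{main} is Rogozin's
formula. When $n=2$, the system \eqref{schl} is a classical form of the sixth
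Painlev\'e equation. For every $n$, the matrices $A_b$ can also be computed from
geometrically convergent series; see \eqref{FM} and \eqref{residue}.

All other sets $K$ are reached by an inversion. For $p\in K$, put
\[
 x^*=\frac1{p-x},\qquad v(x)=\sigma(p-x)\,|x-p|^{\alpha-1},
\]
and let $K^*$ be the closure of $\{y^*:y\in K\setminus\{p\}\}$. It has as many
gaps as $K$. If $p$ is an interior point of $K$, then $\RR\setminus K^*$ is
bounded, and $h_{K^*}$ is given by Theorem \ref{t:main}.

\begin{thm}\label{t:general}
Let $p\in K$, and define
\[
 h^\circ(x,y)=\frac{v(x)\,h_{K^*}(x^*,y^*)}{v(y)(y-p)^2}.
\]
If $\alpha\le1$, or if $K$ is unbounded, then $h_K=h^\circ$. If $\alpha>1$ and $K$
is bounded, then
\[
 h_K(x,y)=h^\circ(x,y)-\frac{\int_Kh^\circ(x,z)\,\dd z-1}{\int_K\mu(z)\,\dd z}\,\mu(y),
 \qquad\text{where}\quad \mu(y)=\frac{h_{K^*}(0,y^*)}{v(y)(y-p)^2}.
\]
\end{thm}

\noindent
For $K=[-1,1]$, these two cases are the two cases of \cite[Theorem 1.1]{KPW}.

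With two gaps, the differential equations can be dispensed with. By Theorem
\ref{t:general} with $p$ an endpoint, an affine map, and if necessary the
reflection $X\mapsto-X$, it is enough to consider
\[
 K_t=(-\infty,0]\cup[t,1],\qquad 0<x<t<y<1 .
\]
For finite sets $U,V\subset\{0,1,2,\dots\}$ of equal size, possibly empty, define
\begin{align*}
 \Delta(U,V)&=\frac{\prod_{i<i'\in U}(i'-i)\prod_{j<j'\in V}(j'-j)}
   {\prod_{i\in U,\,j\in V}(i+j+\alpha+1)},\\
 w(U,V)&=(-s\hat s\,t^{\alpha+1})^{|U|}\Delta(U,V)^2
   \prod_{i\in U}\frac{\Gamma(i+\ah+1)^2\,t^i}{i!\,\Gamma(i+\alpha+1)}
   \prod_{j\in V}\frac{\Gamma(j+a+1)^2\,t^j}{j!\,\Gamma(j+\alpha+1)},\\
 R(z)&=\frac{\prod_{j\in V}(j-z)}{\prod_{i\in U}(z+i+\alpha+1)} .
\end{align*}
Let $R_i$ be the residue of $R$ at $-i-\alpha-1$, which is zero unless $i\in U$.
For a function $f$ of $(U,V)$, write
\[
 \langle f\rangle=\frac1Z\sum_{U,V}w(U,V)f(U,V),\qquad Z=\sum_{U,V}w(U,V).
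\]
Below, $(c)_m$ is the rising factorial and $\Beta$ is the beta function.

\begin{thm}\label{t:two}
For $0<x<t<y<1$,
\begin{align*}
 h_{K_t}(x,y)=\frac1t\sum_{m\ge0}\frac{(1-a)_m}{m!}\Bigl(\frac xt\Bigr)^{m+\ah}
 \Biggl[\,&as\sum_{j\ge0}\frac{(1+a)_j}{j!}
   \Bigl\langle\frac{R(j)}{R(m-a)}\Bigr\rangle
   \frac{(y/t)^{-1-\alpha-j}}{j-m+a}\\
 &-\sum_{i\ge0}\Bigl\langle\frac{R_i}{R(m-a)}\Bigr\rangle
   \frac{(y/t)^{i}}{\Beta(i+\ah+1,a)\,(i+m+\ah+1)}\Biggr].
\end{align*}
Here $Z\ne0$. The sums defining $Z$ and the brackets $\langle\cdot\rangle$
converge absolutely, and so does the displayed series.
\end{thm}

\noindent
This gives the probability asked for in \cite[Remark 6(a)]{PS}.

\begin{cor}\label{c:cond}
Let $-1<x<c<d<1$. Put $\zeta_0=\frac{1-d}{1+d}$,
$\zeta=\zeta_0\frac{1+x}{1-x}$ and $t=\zeta_0\frac{1+c}{1-c}$. Then
\[
 \PP_x\bigl(X\text{ hits }[c,d]\text{ before leaving }(-1,1)\bigr)
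 =\int_t^1\Bigl(\frac{y+\zeta_0}{\zeta+\zeta_0}\Bigr)^{\alpha-1}h_{K_t}(\zeta,y)\,\dd y,
\]
and the series of Theorem \ref{t:two}, ordered by powers of $y$, may be
integrated term by term. The case $d<x<1$ follows by reflection.
\end{cor}

One might hope instead for an answer built from powers and incomplete beta
functions, as for one interval. The next result rules this out. Recall that an
analytic germ is \emph{Liouvillian} if it can be obtained from rational functions
in finitely many steps by arithmetic operations, solving algebraic equations,
taking primitives, and exponentiating.

\begin{thm}\label{t:liouville}
Let $K$ have $n$ gaps, let $x\in D$, and let $y_0$ be an interior point of $K$.
The germ of $h_K(x,\cdot)$ at $y_0$ is Liouvillian if and only if $n=1$ or
$\alpha=1$.
\end{thm}

Formula \eqref{main} exhibits $(y-x)h_K(x,y)$ as a sum over the gaps, each term
being an occupation time multiplied by a function of $y$. This structure needs no
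regularity of $K$ at all. Let $\LL$ be the generator of $X$, and let $\hat\PP_w$
be the law of the dual process issued from $w$.

\begin{thm}\label{t:closed}
Let $K$ be any closed set whose complement $D$ is bounded, and let
$J_k=(l_k,r_k)$ be the finitely or countably many components of $D$. For
$x\in D$ and $f\in C_c^\infty(\RR)$,
\[
 \EE_x\bigl[(X_T-x)f(X_T)\bigr]
 =\alpha\sum_k\EE_x\Bigl[\int_0^T\one_{J_k}(X_t)\,\dd t\Bigr]
  \int_\RR\hat\PP_w(X_T\le l_k)\,\LL f(w)\,\dd w,
\]
and the sum converges absolutely.
\end{thm}

\noindent
When there are infinitely many gaps, we do not evaluate the two factors.

\medskip\noindent
The paper is arranged as follows. Section \ref{s:chain} introduces the exit chain
and describes its behaviour under inversion. In Section \ref{s:rh} we build the
matrix $Y$ from occupation times and derive its differential equation, whose
coefficients are identified in Section \ref{s:iso}. Section \ref{s:cauchy}
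reduces the case of two gaps to Cauchy determinants. The results above are proved
in Section \ref{s:proofs}.

\section{The exit chain and its inversion}\label{s:chain}

Give an endpoint $b$ of a gap $J$ the exponent $a_b=\ah$ if $J$ lies immediately
to the right of $b$, and $a_b=a$ if $J$ lies immediately to its left. For
$x\in J$ and $y\notin\bar J$, let
\begin{equation}\label{P0}
 P^\circ(x,y)=\frac{\sigma(y-x)}{|y-x|}\prod_b\Bigl|\frac{x-b}{y-b}\Bigr|^{a_b},
\end{equation}
the product being over the finite endpoints of $J$. Set $P^\circ(x,y)=0$ for
$y\in\bar J$.

We use the following results of \cite{Rog,KPW}, in the form given in
\cite[Theorem A, Remark 5(a) and \S5.1]{PS}. Under $\PP_x$, the position at which
$X$ first leaves $J$ has a density $P(x,\cdot)$, possibly defective. We have
$P=P^\circ$, unless $\alpha>1$ and $J=\RR\setminus[l,r]$. In that case
\begin{equation}\label{outer}
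 P(x,y)=P^\circ(x,y)-\kappa(x)\omega(y),\qquad
 \omega(y)=(y-l)^{-a}(r-y)^{-\ah}\,\one_{(l,r)}(y),
\end{equation}
where $0\le\kappa(x)\le C(1+|x|)^{\alpha-1}$. Finally, the mean exit time from
$J=(l,r)$ is
\begin{equation}\label{mean}
 (x-l)^{\ah}(r-x)^a/\Gamma(1+\alpha).
\end{equation}

Let $\tau_0=0$, and, as long as $X_{\tau_N}\in D$, let $\tau_{N+1}$ be the first
time after $\tau_N$ at which $X$ leaves the gap containing $X_{\tau_N}$. We call
$(X_{\tau_N})$ the \emph{exit chain}. Define
$Qu(x)=\int_DP(x,w)u(w)\,\dd w$, and define $Q^\circ$ in the same way from
$P^\circ$.

\begin{lem}\label{l:chain}
The law of $X_T$ on $\{T<\infty\}$ has the density
\begin{equation}\label{series}
 h_K(x,y)=\sum_{N\ge0}\bigl(Q^NP(\cdot,y)\bigr)(x).
\end{equation}
If $D$ is bounded, then $Q$ has norm less than one on bounded functions.
\end{lem}

\begin{proof}
Distinct gaps are a positive distance apart, and $X$ has left limits. Hence only
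finitely many $\tau_N$ precede a finite time, and $T$ is one of the $\tau_N$
whenever it is finite. The strong Markov property gives \eqref{series}. If $D$ is
bounded, \eqref{P0} shows that $Q1$ is continuous on $\bar D$ and vanishes at the
endpoints. Also $Q1<1$ on $D$, because $P(x,\cdot)$ charges $K$. So $\sup Q1<1$.
\end{proof}

\begin{rem}
If $X$ has one-sided jumps, a chain of exits from the components of $D$ visits
each component at most once. The analogue of \eqref{series} is then a finite sum.
This is why we assume jumps of both signs.
\end{rem}

The next lemma is the Riesz--Bogdan--\.Zak transform \cite{BZ,Kyp} at the level
of exit kernels, where it can be checked directly. Let $P^*$ be the kernel $P$ of
the set $K^*$.

\begin{lem}\label{l:inv}
For $p\in K$,
\begin{equation}\label{cov}
 P^\circ(x,y)=\frac{v(x)}{v(y)(y-p)^2}\,P^*(x^*,y^*).
\end{equation}
Consequently $h^\circ(\cdot,y)=\sum_{N\ge0}(Q^\circ)^NP^\circ(\cdot,y)$, and
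$h^\circ$ does not depend on $p$.
\end{lem}

\begin{proof}
The set $K^*$ is unbounded, so $P^*$ has the form \eqref{P0}. The map
$x\mapsto x^*$ preserves the cyclic order of $\RR\cup\{\infty\}$, so it takes gaps
to gaps and preserves the exponents of their endpoints. We have
\[
 |y^*-x^*|=\frac{|y-x|}{|x-p|\,|y-p|},\qquad
 \Bigl|\frac{x^*-b^*}{y^*-b^*}\Bigr|
 =\Bigl|\frac{x-b}{y-b}\Bigr|\,\Bigl|\frac{y-p}{x-p}\Bigr|,
\]
where a quotient involving an infinite endpoint is read as $1$. We also have
$\sigma(y^*-x^*)\sigma(p-x)=\sigma(y-x)\sigma(p-y)$, as one sees by considering
whether $p$ separates $x$ from $y$. The two exponents of a gap add up to
$\alpha$, and \eqref{cov} follows. Since $\dd y^*=(y-p)^{-2}\dd y$, iterating
\eqref{cov} and applying Lemma \ref{l:chain} to $K^*$ gives the last claim.
\end{proof}

\section{Occupation times and a Fuchsian system}\label{s:rh}

In this section and the next, $D$ is bounded. Superscripts $\pm$ denote boundary
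values on $\RR$ from above and below. Using principal branches, let
\[
 \varphi_k(z)=(z-l_k)^{\ah}(r_k-z)^a,\qquad
 \Phi=\diag(\varphi_1,\dots,\varphi_n),\qquad
 g_k=\frac1{2\pi\iu}\Bigl(\frac1{\varphi_k^+}-\frac1{\varphi_k^-}\Bigr).
\]
Thus $g_k$ equals $-\hat s/|\varphi_k|$ to the left of $J_k$, zero on $J_k$, and
$s/|\varphi_k|$ to the right. Formula \eqref{P0} becomes
\begin{equation}\label{integrable}
 P(x,y)=\frac{\varphi_k(x)g_k(y)}{y-x},\qquad x\in J_k .
\end{equation}
The ratio $q_k=\varphi_k^+/\varphi_k^-$ equals $\hat\lambda=e^{2\pi\iu\ah}$ to the
left of $J_k$, one on $J_k$, and $\lambda=e^{-2\pi\iu a}$ to the right. Neither
$\lambda$ nor $\hat\lambda$ equals one.

Define $F^0\colon D\to\RR^n$ by $F^0=\varphi_k\ee_k$ on $J_k$. Let $Q$ act on
vector functions componentwise, and put
\begin{equation}\label{FM}
 F=\sum_{N\ge0}Q^NF^0,\qquad
 M_j(z)=\ee_j+\int_{D\setminus J_j}\frac{F(w)g_j(w)}{w-z}\,\dd w .
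\end{equation}
Let $M$ be the matrix with columns $M_j$. From now on $Y$ denotes the matrix
$M\Phi$, with columns $Y_j=\varphi_jM_j$; we shall see that it is the matrix of
Theorem \ref{t:main}. By \eqref{mean} and the strong Markov property,
\begin{equation}\label{occ}
 F_j(x)=\Gamma(1+\alpha)\,\EE_x\int_0^T\one_{J_j}(X_t)\,\dd t .
\end{equation}
The column $M_k$ is holomorphic near $\bar J_k$. By \eqref{integrable}, the
equation $F=F^0+QF$ says that
\begin{equation}\label{FY}
 F=\varphi_kM_k=Y_k\quad\text{on }J_k .
\end{equation}
So $Y_k$ is the analytic continuation of the vector of occupation times from the
$k$th gap.

The Plemelj formula gives $M_j^+-M_j^-=2\pi\iu Fg_j$ on $D$, while $M$ is
holomorphic across the interior of $K$. Therefore
\begin{equation}\label{jumps}
 Y_j^+=q_jY_j^-+(1-q_j)Y_k\ \text{ on }J_k,\qquad
 Y_j^+=q_jY_j^-\ \text{ on }K\setminus\partial D .
\end{equation}
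In other words $Y^+=Y^-W$, where the invertible matrix $W$ is constant on each
component of $\RR\setminus\partial D$ and does not depend on the positions of the
endpoints.

\begin{lem}\label{l:local}
Let $b$ be an endpoint of $J_k$, and $\mathcal O$ a small disc centred at $b$. In
the upper and lower halves of $\mathcal O$ we have $Y=\tilde M\Phi L^\pm$, where
$\tilde M$ is holomorphic in $\mathcal O$, $\tilde M(b)=M(b)$, and $L^\pm$ are
constant matrices of determinant one which do not depend on the positions of the
endpoints. Moreover, $\det M\equiv1$ and $\det\tilde M\equiv1$.
\end{lem}

\begin{proof}
By \eqref{FY}, the density $Fg_j$ in \eqref{FM}, extended by zero, is H\"older
continuous and vanishes at $b$. So $M$ is continuous at $b$. Let $q_1,\dots,q_n$
take their values on the side of $b$ which lies in $K$. For $j\ne k$, the value
of $q_j$ is the same on the other side. Put $\tilde M_k=M_k$ and, for $j\ne k$,
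\[
 c_j^+=\frac{1-q_j}{1-q_k},\qquad c_j^-=\frac{q_k}{q_j}\,c_j^+,\qquad
 \tilde M_j=M_j-c_j^\pm\,\frac{Y_k}{\varphi_j},
\]
with the sign of $\Imag z$. The relation $1-c_j^+=q_j(1-c_j^-)$ shows that
$\tilde M_j$ has no jump on $J_k$. The relation $c_j^+q_k=c_j^-q_j$ shows that it
has none on $K$. Since $Y_k(z)\to0$ as $z\to b$, the singularity at $b$ is
removable, and $\tilde M_j(b)=M_j(b)$. The factorisation holds with
$L^\pm=I+\sum_{j\ne k}c_j^\pm E_{kj}$.

It follows that $\det M=\det\tilde M$ is holomorphic near each endpoint. On
$J_k$, the jump of $M$ adds multiples of the $k$th column to the other columns,
so $\det M$ has no jump. Hence $\det M$ is entire, and it tends to one at
infinity.
\end{proof}

\begin{prop}\label{p:fuchs}
The matrix $Y$ satisfies \eqref{fuchs}, with
\begin{equation}\label{residue}
 A_b=a_b\,M(b)E_{kk}M(b)^{-1},\qquad b\in\{l_k,r_k\}.
\end{equation}
\end{prop}

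\begin{proof}
By \eqref{jumps}, $Y'Y^{-1}$ is holomorphic in $\CC\setminus\partial D$. Near $b$
it equals $\tilde M'\tilde M^{-1}+\tilde M\Phi'\Phi^{-1}\tilde M^{-1}$, which has
a simple pole with residue \eqref{residue}. At infinity, $M$ is holomorphic and
equal to $I$, so $Y'Y^{-1}=O(1/z)$. Liouville's theorem gives the differential
equation. The limit holds because $\varphi_k(z)\sim e^{-\iu\pi a}z^\alpha$ in the
upper half-plane.
\end{proof}

The proof of the next result is the resolvent computation of \cite{IIKS}.

\begin{prop}\label{p:density}
Let $g=(g_1,\dots,g_n)^\top$. For $x\in D$ and $y$ in the interior of $K$,
\begin{equation}\label{dens}
 h_K(x,y)=\frac{g(y)^\top M(y)^{-1}F(x)}{y-x}.
\end{equation}
\end{prop}

\begin{proof}
For $x\in J_k$, partial fractions give
\[
 Q\Bigl[\frac{F}{y-\cdot}\Bigr](x)
 =\varphi_k(x)\int_D\frac{F(w)g_k(w)}{(w-x)(y-w)}\,\dd w
 =\varphi_k(x)\,\frac{M_k(x)-M_k(y)}{y-x}.
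\]
By \eqref{FY}, it follows that
$(I-Q)[F/(y-\cdot)](x)=M(y)\ee_k\,\varphi_k(x)/(y-x)$. Multiply on the left by
$g(y)^\top M(y)^{-1}$ and use \eqref{integrable}. We find that the right-hand side
of \eqref{dens} is a bounded solution $u$ of $(I-Q)u=P(\cdot,y)$. By Lemma
\ref{l:chain}, the only such solution is $h_K(\cdot,y)$.
\end{proof}

\section{Isomonodromic deformation}\label{s:iso}

We now apply the construction of Section \ref{s:rh} to the shrunken gaps, so that
all its objects depend on $\eps\in(0,1]$.

\begin{prop}\label{p:schl}
The matrices \eqref{residue} satisfy \eqref{schl} and \eqref{init}.
\end{prop}

\begin{proof}
We first check smoothness in $\eps$. Map each gap affinely onto $(0,1)$. Then $Q$
becomes an operator on $C([0,1])^n$ of norm less than one which depends smoothly
on $\eps$, and so $F$ is smooth in $\eps$ in the uniform norm. Hence $M$ is smooth
in $(z,\eps)$ off $\bar D$, and so is $M_k$ near $\bar J_k$. In the part of
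\eqref{FM} taken over $J_k$, the density $\varphi_kM_kg_j$ is holomorphic near
every point of $J_k$. The path may thus be pushed into either half-plane, which
shows that the boundary values of $M$ on $D$ are smooth too. By Cauchy's formula
on $\partial\mathcal O$, so is $\tilde M$.

As $W$ and $L^\pm$ do not depend on $\eps$, the function
$(\partial_\eps Y)Y^{-1}$ is holomorphic in $\CC\setminus\partial D$. By Lemma
\ref{l:local} it has principal part $-\dot bA_b/(z-b)$ at $b$, and it vanishes at
infinity. Therefore $\partial_zY=\mathcal AY$ and $\partial_\eps Y=\mathcal BY$,
where
\[
 \mathcal A=\sum_b\frac{A_b}{z-b},\qquad
 \mathcal B=-\sum_b\frac{\dot b\,A_b}{z-b}.
\]
Equating mixed derivatives gives
$\partial_\eps\mathcal A-\partial_z\mathcal B=[\mathcal B,\mathcal A]$. The residue
of this identity at $b$ is \eqref{schl}.

Now let $\eps\downarrow0$. Uniformly on $D$ we have $F^0=O(\eps^\alpha)$, and
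$\|Q\|=O(\eps^{1+\alpha})$. So $F=O(\eps^\alpha)$, and
$M_k=\ee_k+O(\eps^{1+\alpha})$ on $\bar J_k$. For $j\ne k$, on $J_k$,
\[
 g_j=\sgn(l_k-l_j)\,\sigma(l_k-l_j)\,|l_k-l_j|^{-\alpha}+O(\eps).
\]
If $b$ is an endpoint of $J_k$, the beta integral yields
\[
 a_b\int_{J_k}\frac{\varphi_k(w)}{w-b}\,\dd w
 =\pm\frac{\Gamma(1+a)\Gamma(1+\ah)}{\Gamma(1+\alpha)}\,|J_k|^\alpha,
\]
with the upper sign at the left endpoint. The other gaps contribute
$O(\eps^{1+\alpha})$ to $M(b)$. Hence
$M(b)=I\pm\eps^\alpha B_k/a_b+O(\eps^{1+\alpha})$. Since $[B_k,E_{kk}]=-B_k$,
substitution in \eqref{residue} gives \eqref{init}.
\end{proof}

\begin{lem}\label{l:unique}
The problem \eqref{schl}--\eqref{init} has at most one solution.
\end{lem}

\begin{proof}
Let $(\delta_b)$ be the difference of two solutions, both of which are bounded on
$(0,1]$. Put
\[
 \Sigma_k=\delta_{l_k}+\delta_{r_k},\qquad
 \Xi_k=a\,\delta_{l_k}-\ah\,\delta_{r_k},\qquad
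 \nu^2=\sum_k\bigl(\|\Sigma_k\|^2+\|\Xi_k\|^2\bigr),
\]
using the Frobenius norm. Then $\nu$ is a norm of $(\delta_b)$, and
$\nu=o(\eps^\alpha)$. The coefficient $(\dot b-\dot b')/(b-b')$ in \eqref{schl}
equals $1/\eps$ when $b$ and $b'$ bound the same gap, and is bounded otherwise.
Let $\eta=\min(\alpha,1)$. By \eqref{init},
\[
 \eps\,\dot\delta_{l_k}=[E_{kk},\Xi_k]+O(\eps^\eta\nu),\qquad
 \eps\,\dot\delta_{r_k}=-[E_{kk},\Xi_k]+O(\eps^\eta\nu).
\]
Thus $\eps\dot\Sigma_k=O(\eps^\eta\nu)$ and
$\eps\dot\Xi_k=\alpha[E_{kk},\Xi_k]+O(\eps^\eta\nu)$. Commuting with $E_{kk}$
multiplies each entry by $0$ or $\pm1$, so
$\eps\,\frac{\dd}{\dd\eps}\nu^2\le2(\alpha+C\eps^\eta)\nu^2$. By Gronwall's
inequality,
\[
 \eps^{-\alpha}\nu(\eps)\le e^{C/\eta}\,\eps_0^{-\alpha}\nu(\eps_0),
 \qquad 0<\eps_0<\eps\le1 .
\]
Letting $\eps_0\downarrow0$ gives $\nu=0$.
\end{proof}

\section{Two gaps and Cauchy determinants}\label{s:cauchy}

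In this section $K=K_t$, so $D=(0,t)\cup(1,\infty)$. We show that the exit chain
acts on power functions through Cauchy matrices, and then expand in minors. The
same device was used by Gavrylenko and Lisovyy \cite{GaLi} to expand
isomonodromic tau functions. For $i,j\ge0$, let
\begin{gather*}
 \beta_j=\frac{(1+a)_j}{j!},\qquad \hat\beta_i=\frac{(1+\ah)_i}{i!},\\
 \gamma_i=as\,\Beta(i+\ah+1,a),\qquad
 \hat\gamma_j=\ah\hat s\,\Beta(j+a+1,\ah),\\
 C_{ij}=\frac{\gamma_i\beta_j\,t^{i+j+\alpha+1}}{i+j+\alpha+1},\qquad
 \hat C_{ji}=\frac{\hat\gamma_j\hat\beta_i}{i+j+\alpha+1}.
\end{gather*}
The four sequences are positive and grow at most polynomially.

\begin{lem}\label{l:powers}
For $0<x<t<y$ we have $P(x,y)=\sum_{j}\pi_j(x)y^{-1-\alpha-j}$, where
$\pi_j(x)>0$ and
\begin{equation}\label{pi}
 \pi_j(x)=as\,t^\alpha\sum_{m\ge0}\frac{(1-a)_m}{m!}
 \Bigl(\frac xt\Bigr)^{m+\ah}\pi^{(m)}_j,\qquad
 \pi_j^{(m)}=\frac{\beta_jt^j}{j-m+a}.
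\end{equation}
Furthermore,
\begin{align}
 \int_0^tx^iP(x,y)\,\dd x&=\sum_jC_{ij}\,y^{-1-\alpha-j},&& y>t,\label{C}\\
 \int_1^\infty x^{-1-\alpha-j}P(x,y)\,\dd x&=\sum_i\hat C_{ji}\,y^i,&&0<y<1.\label{Chat}
\end{align}
\end{lem}

\begin{proof}
Differentiate \eqref{P0} with respect to the endpoint lying between $x$ and $y$,
and note that it vanishes when that endpoint equals $x$. This gives
\begin{align*}
 P(x,y)&=as\,x^{\ah}y^{-\ah}\int_x^t(u-x)^{a-1}(y-u)^{-a-1}\,\dd u,&&0<x<t<y,\\
 P(x,y)&=\ah\hat s\int_1^x(x-u)^{\ah-1}(u-y)^{-\ah-1}\,\dd u,&&y<1<x.
\end{align*}
Expand the last factor of each integrand by the binomial series. In the first
line we obtain
\[
 \pi_j(x)=as\,\beta_j\,x^{\ah}\int_x^t(u-x)^{a-1}u^j\,\dd u .
\]
Integrating first in $x$, by the beta integral, and then in $u$ gives \eqref{C}
and \eqref{Chat}. It remains to see that
\[
 \int_x^t(u-x)^{a-1}u^j\,\dd u
 =\sum_{m\ge0}\frac{(1-a)_m}{m!}\,\frac{x^m\,t^{j+a-m}}{j+a-m}.
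\]
The two sides have the same derivative in $t$, so by homogeneity they differ by a
constant multiple of $x^{j+a}$. The left-hand side equals
$\sum_{i=0}^j\binom ji x^{j-i}(t-x)^{a+i}/(a+i)$. Hence both sides are analytic at
$x=0$, and the constant is zero.
\end{proof}

Let $\ell$ be the space of row vectors $\pi$ with
$\sum_j|\pi_j|t^{-j/2}<\infty$.

\begin{lem}\label{l:cramer}
Right multiplication by $\hat CC$ has spectral radius less than one on $\ell$,
and $\det(I-\hat CC)=Z\ne0$. Fix $m\ge0$, and put $z=m-a$,
$\xi=\pi^{(m)}(I-\hat CC)^{-1}$ and $\hat\xi=\xi\hat C$. Then
\begin{equation}\label{xi}
 \xi_j=\frac{\beta_jt^j}{j-z}\Bigl\langle\frac{R(j)}{R(z)}\Bigr\rangle,\qquad
 \hat\xi_i=-\frac{1}{\gamma_i\,t^{i+\alpha+1}(i+\alpha+1+z)}
 \Bigl\langle\frac{R_i}{R(z)}\Bigr\rangle .
\end{equation}
Uniformly in $m$, we have $\xi_j=O(\beta_jt^j)$ and $\hat\xi_i=O(\hat\beta_i)$.
\end{lem}

\begin{proof}
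The rescaled matrices $(t^{-(i+j)/2}C_{ij})$ and $(t^{(i+j)/2}\hat C_{ji})$ have
summable entries. So $\hat CC$ is compact on $\ell$. Suppose that $\pi\in\ell$ is
an eigenvector with eigenvalue $\chi$. By \eqref{C} and \eqref{Chat}, two steps of
the exit chain, killed on entering $K$, multiply the non-zero finite measure
$\sum_j\pi_jy^{-1-\alpha-j}\,\dd y$ on $(1,\infty)$ by $\chi$. The chain loses mass
from every point, so $|\chi|<1$. This proves the claim on the spectral radius, and
shows that the determinant is not zero.

The sum of the moduli of all finite minors of a matrix is at most
$\prod_i(1+\varsigma_i)$, where $\varsigma_i$ is the sum of the moduli in row $i$.
This is finite for the rescaled matrices, also if one row is replaced by, or
supplemented with, $(t^{-j/2}\pi_j)$ for some $\pi\in\ell$. The bound is uniform in
the row replaced. It gives the absolute convergence of all the expansions below.

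Expanding in principal minors and using the Cauchy--Binet formula, we get
\begin{equation}\label{det}
 \det(I-\hat CC)=\sum_{|U|=|V|}(-1)^{|U|}\det C_{UV}\,\det\hat C_{VU}.
\end{equation}
Cauchy's determinant formula gives
$\det[1/(i+j+\alpha+1)]_{i\in U,j\in V}=\Delta(U,V)$. Also,
\[
 \gamma_i\hat\beta_i=s\,\frac{\Gamma(1+a)}{\Gamma(1+\ah)}\,
 \frac{\Gamma(i+\ah+1)^2}{i!\,\Gamma(i+\alpha+1)},
\]
and there is a dual formula for $\hat\gamma_j\beta_j$. So the general term of
\eqref{det} is $w(U,V)$.

Write $\pi=\pi^{(m)}$. For each $(U,V)$, let $(c_i)_{i\in U}$ solve
$\sum_{i\in U}c_iC_{ij}=\pi_j$ for $j\in V$, and set $c_i=0$ for $i\notin U$. Add
$\pi$ to row $i$ of $C$. This rank-one perturbation multiplies the left-hand side
of \eqref{det} by $1-\hat\xi_i$, and it multiplies $\det C_{UV}$ by $1+c_i$.
Together with $\xi=\pi+\hat\xi C$, this gives
\begin{equation}\label{cramer}
 \hat\xi_i=-\langle c_i\rangle,\qquad
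 \xi_j=\Bigl\langle\pi_j-\sum_{i\in U}c_iC_{ij}\Bigr\rangle .
\end{equation}
Since $a$ is not an integer, $R(z)$ is finite and non-zero. We have the partial
fraction expansion
\[
 \frac{R(u)}{R(z)(u-z)}=\frac1{u-z}-\sum_{i\in U}\frac{d_i}{u+i+\alpha+1},
 \qquad d_i=\frac{R_i}{R(z)(i+\alpha+1+z)} .
\]
Its left-hand side vanishes for $u\in V$. Hence
$c_i=d_i/(\gamma_it^{i+\alpha+1})$, and for every $j\ge0$,
\[
 \pi_j-\sum_{i\in U}c_iC_{ij}=\frac{\beta_jt^j}{j-z}\,\frac{R(j)}{R(z)} .
\]
Now \eqref{xi} follows from \eqref{cramer}.

Finally, $|j-m+a|\ge\min(a,1-a)$. So $\pi^{(m)}$, and therefore $\xi$, is bounded
in $\ell$ uniformly in $m$. The identity $\hat\xi=\xi\hat C$ gives the bound on
$\hat\xi$, and then $\xi=\pi+\hat\xi C$ gives the bound on $\xi$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:schl} and Lemma \ref{l:unique}, the matrices
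\eqref{residue} are the unique solution of \eqref{schl}--\eqref{init}. By
Proposition \ref{p:fuchs}, $Y=M\Phi$ solves \eqref{fuchs}. Any other solution of
the differential equation is $Y$ times a constant matrix, which the condition at
infinity forces to be $I$. For $y$ in the interior of $K$, the matrix $M(y)$ is
real, so
\begin{equation}\label{gM}
 g(y)^\top M(y)^{-1}=\frac1\pi\Imag\bigl[\one^\top Y^+(y)^{-1}\bigr].
\end{equation}
Since $F(x)=Y^+(x)\ee_k$ is real for $x\in J_k$, formula \eqref{main} follows from
Proposition \ref{p:density}. The last assertion follows from \eqref{occ} and
\eqref{FY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
If $\alpha\le1$ or $K$ is unbounded, then $P=P^\circ$, and Lemmas \ref{l:chain}
and \ref{l:inv} give $h_K=h^\circ$.

Suppose that $\alpha>1$ and $K$ is bounded. Put $\kappa=0$ on the bounded gaps, so
that \eqref{outer} holds for all $x\in D$. Dividing \eqref{cov} by $v(x)$ and
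letting $x\to+\infty$, we find that $\omega(y)=P^*(0,y^*)/(v(y)(y-p)^2)$.
Decomposing $h_{K^*}(0,\cdot)$ according to the first step of the exit chain then
gives
\begin{equation}\label{mu}
 \mu(y)=\omega(y)+\int_D\omega(w)h^\circ(w,y)\,\dd w .
\end{equation}
Thus neither $\mu$ nor $h^\circ$ depends on $p$, and we may take $p$ in the
interior of $K$. By Lemmas \ref{l:chain} and \ref{l:inv}, $Q^\circ$ then has norm
less than one on the space of functions with $\sup_D|u|/v<\infty$. This space
contains $\kappa$ and all bounded functions, because
$v(x)\ge c(1+|x|)^{\alpha-1}$ on $D$ for some $c>0$.

Fix a Borel set $S\subset K$, and let $u(x)=\PP_x(X_T\in S)$. By the strong Markov
property and \eqref{outer},
\[
 u=\int_SP^\circ(\cdot,y)\,\dd y+Q^\circ u-\Lambda\kappa,
 \qquad \Lambda=\int_S\omega+\int_D\omega u .
\]
Hence $u=\int_Sh^\circ(\cdot,y)\,\dd y-\Lambda\tilde\kappa$, where
$\tilde\kappa=(I-Q^\circ)^{-1}\kappa\ge0$. Inserting this in the definition of
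$\Lambda$ and using \eqref{mu}, we obtain
$\Lambda\,(1+\int_D\omega\tilde\kappa)=\int_S\mu$. Therefore $h^\circ(x,\cdot)$ and
$h_K(x,\cdot)$ differ by a multiple of $\mu$, and $0<\int_K\mu<\infty$. As $X$ is
recurrent, $h_K(x,\cdot)$ has total mass one, and this determines the multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
The exit chain alternates between the two gaps until it enters $K_t$. By Lemmas
\ref{l:chain} and \ref{l:powers}, all terms being positive,
\begin{equation}\label{laurent}
 h_{K_t}(x,y)=\sum_j\xi_j(x)\,y^{-1-\alpha-j}+\sum_i\hat\xi_i(x)\,y^i,
 \qquad t<y<1,
\end{equation}
where $\xi(x)=\pi(x)\sum_{N\ge0}(\hat CC)^N$ and $\hat\xi(x)=\xi(x)\hat C$. The
series \eqref{pi} converges absolutely in $\ell$, so we may apply Lemma
\ref{l:cramer} to each of its terms. Substituting \eqref{xi} in \eqref{laurent}
gives the stated formula. The uniform bounds of Lemma \ref{l:cramer} give absolute
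convergence for $x<t<y<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cond}]
Apply Theorem \ref{t:general} to $K=(-\infty,-1]\cup[c,d]\cup[1,\infty)$ with
$p=1$. The increasing affine map $u\mapsto\zeta_0(2u-1)$ takes $K^*$ to $K_t$,
$x^*$ to $\zeta$, and $[c^*,d^*]$ to $[t,1]$. For $y\in[c,d]$ we have
$v(x)/v(y)=(y^*/x^*)^{\alpha-1}$. The formula follows by translation invariance
and scaling. Termwise integration is permitted because the coefficients in
\eqref{laurent} are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:liouville}]
For $n=1$, the density is elementary in $y$ by \eqref{P0} and \eqref{outer}. In
general, choose $p\ne y_0$ in the interior of $K$, and let $Y$, $F$ and $W$ refer
to $K^*$. Combine Theorem \ref{t:general}, \eqref{dens}, \eqref{gM} and the
identity $(Y^-)^{-1}=W(Y^+)^{-1}$. Near $y_0$, they show that $h_K(x,y)$ is
$|y-p|^{-1-\alpha}$ times
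\begin{equation}\label{germ}
 \mathbf c^\top Y(z)^{-1}\mathbf f(z),\qquad z=y^*,\qquad
 \mathbf f(z)=\frac{F(x^*)}{z-x^*}-\frac{\mathbf f_0}{z}.
\end{equation}
Here $\mathbf c^\top$ is a non-zero multiple of $\one^\top(I-W)$, with $W$
evaluated at $y_0^*$, and so $\mathbf c\ne0$. The constant vector $\mathbf f_0$
comes from the term in $\mu$, if that is present. Since $x^*\ne0$ and
$F(x^*)\ne0$, the rational function $\mathbf f$ is not identically zero. We must
decide when \eqref{germ} is Liouvillian.

Suppose that $\alpha=1$, so that $\lambda=\hat\lambda$. By \eqref{jumps},
$\one^\top W=\one^\top$ on the gaps, and $W=\lambda I$ elsewhere. In particular,
$\mathbf c$ is a multiple of $\one$. The function
$\Theta(z)=e^{-\iu\pi a}\prod_b(z-b)^{a_b}$ on the upper half-plane is real on the
gaps. Extend it through them by reflection; then $\Theta^+=\lambda\Theta^-$ on the
interior of $K^*$. The row vector
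$\Theta\,\one^\top Y^{-1}=\Theta\,\one^\top\Phi^{-1}M^{-1}$ has no jumps, is bounded
at the endpoints, and is $O(z^{n-1})$ at infinity. Hence it is a polynomial, and
\eqref{germ} is elementary.

Now suppose that $\alpha\ne1$ and $n\ge2$. Let $\mathcal G$ be the group generated
by the scalar matrices and the monodromy group of $Y$. Continuation down through
one component of $\RR\setminus\partial K^*$ and up through another multiplies $Y$
on the right by a quotient of two values of $W$. Since $W$ is scalar on the
leftmost component, $\mathcal G$ contains every value of $W$. Let $W_k'$ be the
value on the $k$th gap, and $W_{k-1}$, $W_k$ the values immediately to its left and
right. By \eqref{jumps}, the elements $S_k=W_kW_{k-1}^{-1}$ and
$H_k=W_k^{-1}W_k'$ of $\mathcal G$ satisfy
\begin{gather*}
 S_k=I+(e^{-2\pi\iu\alpha}-1)E_{kk},\\
 H_k\ee_k=\lambda^{-1}\ee_k,\qquad
 H_k\ee_j=\ee_j+\lambda^{-1}(1-q_j)\ee_k\quad(j\ne k),
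\end{gather*}
where $q_j\in\{\lambda,\hat\lambda\}$ is not equal to one.

As $e^{-2\pi\iu\alpha}\ne1$, a subspace invariant under all the $S_k$ is spanned by
basis vectors. If it is non-zero and invariant under all the $H_k$, it contains
every $\ee_k$. So $\mathcal G$ is irreducible. Next, $S_1,H_1,S_2,H_2$ preserve the
span of $\ee_1$ and $\ee_2$. On this plane, the group commutator of $S_1$ and $H_1$
is a non-trivial upper unipotent matrix, and that of $S_2$ and $H_2$ is a
non-trivial lower unipotent matrix. By the ping-pong lemma, high powers of these
two generate a free group of rank two. Thus neither $\mathcal G$ nor the monodromy
group has a solvable subgroup of finite index.

Let $\mathbf c$ range over $\CC^n$ in \eqref{germ}. The vectors which give the zero
function form a proper invariant subspace, which is trivial by irreducibility. We
therefore obtain an $n$-dimensional space of functions, stable under continuation
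and of moderate growth at the singular points. It is the solution space of a linear
differential equation with rational coefficients. The monodromy group of this
equation is isomorphic to that of $Y$ and acts irreducibly, so the equation is
irreducible. We now use a standard fact of differential Galois theory
\cite[\S1.5]{vdPS}: if an irreducible linear equation over $\CC(z)$ has a non-zero
Liouvillian solution, then its Galois group has a solvable subgroup of finite
index. The Galois group contains the monodromy group, and so \eqref{germ} is not
Liouvillian.
\end{proof}

The last proof rests on the commutator of $\LL$ with multiplication by the space
variable. Operator identities of this kind have been applied to L\'evy processes on
an interval by Sakhnovich \cite{Sak}.

\begin{proof}[Proof of Theorem \ref{t:closed}]
Let $\psi\in C_c^\infty(\RR)$; then $\LL\psi$ is bounded and integrable. We claim
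that
\begin{equation}\label{comm}
 \LL\bigl[(\cdot-x)\psi\bigr](y)
 =(y-x)\LL\psi(y)+\alpha\int_{-\infty}^y\LL\psi(w)\,\dd w .
\end{equation}
Indeed, $\LL$ has the Fourier multiplier $-\Psi(\theta)$, and its commutator with
multiplication by $y$ has the multiplier
$\iu\Psi'(\theta)=-\alpha\Psi(\theta)/(\iu\theta)$. This is locally integrable. So
the commutator applied to $\psi$ is a primitive of $\alpha\LL\psi$ which vanishes at
infinity, by the Riemann--Lebesgue lemma.

Let $u(w)=\EE_wf(X_T)$, which is bounded and has compact support. Let $G$ be the
potential operator of $X$ killed at time $T$, and let hats refer to the dual
process. Dynkin's formula gives $u=f+G\LL f$. By Hunt's switching identity
\cite[Theorem II.5]{Ber}, $\hat G$ is the adjoint of $G$ with respect to Lebesgue
measure. Hence, for $\psi\in C_c^\infty(\RR)$,
\[
 \int u\,\hat\LL\psi=\int\LL f\,\bigl(\psi+\hat G\hat\LL\psi\bigr)=\int\psi\,\dd m,
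 \qquad m(\dd y)=\int\hat\PP_w(X_T\in\dd y)\,\LL f(w)\,\dd w .
\]
Here $m$ is a finite signed measure carried by $K$. Let $\eta_\delta$ be a smooth
mollifier supported in $(-\delta,\delta)$, and $u_\delta=\eta_\delta*u$. Then
$u_\delta\in C_c^\infty(\RR)$ and $\LL u_\delta=\eta_\delta*m$.

Let $D_j$ be the set of points at distance greater than $1/j$ from $K$, and let
$T_j$ be its exit time. Take $j$ so large that $x\in D_j$. For $\delta<1/j$, formula
\eqref{comm} shows that $\LL[(\cdot-x)u_\delta](y)=\alpha\,m((-\infty,y))$ for
$y\in D_j$. By Dynkin's formula,
\[
 \EE_x\bigl[(X_{T_j}-x)u_\delta(X_{T_j})\bigr]
 =\alpha\,\EE_x\int_0^{T_j}m\bigl((-\infty,X_t)\bigr)\,\dd t .
\]
The set $D_j$ is a finite union of intervals with disjoint closures, so $X_{T_j}$ has
a density by Lemma \ref{l:chain}. As $\delta\downarrow0$, $u_\delta\to u$ almost
everywhere, with uniformly bounded values and supports. We may therefore replace
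$u_\delta(X_{T_j})$ by $u(X_{T_j})$, and then, by the strong Markov property, by
$f(X_T)$.

Finally, let $j\to\infty$. We have $\EE_xT<\infty$, and quasi-left-continuity gives
$T_j\uparrow T$ and $X_{T_j}\to X_T$ almost surely. The variables
$(X_{T_j}-x)f(X_T)$ are uniformly bounded, since $X_{T_j}$ either lies in $D$ or
equals $X_T$. By dominated convergence,
\[
 \EE_x\bigl[(X_T-x)f(X_T)\bigr]
 =\alpha\,\EE_x\int_0^Tm\bigl((-\infty,X_t)\bigr)\,\dd t .
\]
On $J_k$ the integrand is constant and equal to
$\int\hat\PP_w(X_T\le l_k)\,\LL f(w)\,\dd w$, whose modulus is at most
$\|\LL f\|_1$. This completes the proof.
\end{proof}

\end{document}
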